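\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\lf{\left}
\def\ri{\right}
\def\mS{\mathbb{S}}
\def\II{\mathrm{II}}
\def\cp{\mathrm{cap}}
\def\tr{\mathrm{tr}\,}
\def\e{\varepsilon}

\begin{document}

\title{The Minkowski Inequality under a Lower Mean Curvature Bound in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp inequality between the area and a truncated total mean curvature of an arbitrary closed immersed hypersurface in $\R^n$, $n\ge 4$.
It yields the Minkowski inequality, with its optimal constant and equality case, whenever the mean curvature is positive and at least $\frac{1+\log n}{n-1}$ times its average.
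It also shows that round spheres uniquely minimize $\int |H|^p$ at fixed area for $p\ge p_n$, where $p_n\to1$ as $n\to\infty$.
\end{abstract}

\section{Statement of the Result}

Sharp lower bounds for the total mean curvature of a hypersurface are usually obtained under a global assumption on its shape.
The model is Minkowski's inequality for a closed convex hypersurface $\Sigma\subset\R^n$,
\be \label{eq-Minkowski}
\int_\Sigma H\,d\mu\ \ge\ (n-1)\,\omega^{\frac1{n-1}}\,|\Sigma|^{\frac{n-2}{n-1}} .
\ee
Here $H$ is the sum of the principal curvatures, $|\Sigma|$ is the area, and $\omega=|\mS^{n-1}|$.
The inverse mean curvature flow extends \eqref{eq-Minkowski} to mean convex hypersurfaces that are star-shaped (Guan and Li \cite{GL}; see also \cite{Li}) or outward minimizing (Huisken; see \cite{FS, AFM}).
Kwong and Miao \cite{KM} used the same flow to bound a weighted total mean curvature in the star-shaped case.
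Without a condition on $H$, \eqref{eq-Minkowski} is false \cite{DHMT, CEK}, and it is a long-standing question whether $H\ge0$ suffices.
For $n=3$ this was recently answered in the affirmative by Fogagnolo and Mazzieri \cite{FM} and by Li and Li \cite{LL}; see also \cite{MW}.
The proof in \cite{FM} bounds the circumradius by the total mean curvature, which is impossible for $n\ge4$. In these dimensions the question is open.

In this note, we show that in every dimension $n\geq 4$ the inequality can only fail because of points where $H$ is small.

\begin{thm} \label{thm: main}
Let $n\ge4$ and let $\Sigma$ be a smooth, closed hypersurface immersed in $\R^n$. Define $\rho>0$ by $|\Sigma|=\omega\rho^{n-1}$. Then
\be \label{eq-main}
\int_\Sigma \max\lf\{ |H|,\ \frac{1+\log n}{\rho}\ri\} d\mu\ \ge\ (n-1)\,\omega^{\frac1{n-1}}\,|\Sigma|^{\frac{n-2}{n-1}},
\ee
with equality exactly when $\Sigma$ is a round sphere.
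\end{thm}

The truncation level should be compared with $(n-1)/\rho$, the mean curvature of the sphere of the same area.
From Theorem \ref{thm: main} we obtain the Minkowski inequality under a hypothesis which involves the function $H$ alone.

\begin{thm} \label{thm: pinched}
Let $n\ge4$ and let $\Sigma$ be a smooth, closed hypersurface immersed in $\R^n$ whose mean curvature is positive and satisfies
\be \label{eq-pinching}
\min_\Sigma H\ \ge\ \frac{1+\log n}{n-1}\cdot\frac1{|\Sigma|}\int_\Sigma H\,d\mu .
\ee
Then \eqref{eq-Minkowski} holds, with equality exactly when $\Sigma$ is a round sphere.
\end{thm}

Some comments on these results are in order.
Neither theorem requires $\Sigma$ to be embedded, star-shaped or outward minimizing. Nothing is assumed about its topology or its individual principal curvatures.
The factor in \eqref{eq-pinching} is about $0.80$ for $n=4$, $0.37$ for $n=10$ and $0.06$ for $n=100$, and it tends to zero.
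We are not able to replace it by zero, so the question for general mean convex hypersurfaces remains open.
For an arbitrary closed hypersurface, Brendle's inequality \cite{Brendle} gives \eqref{eq-Minkowski} with $|H|$ in place of $H$, but with $\omega$ replaced by the volume of the unit ball in $\R^{n-1}$, which is smaller.

The proof uses no flow. We transport the area of $\Sigma$ optimally onto the unit sphere and bound $\int_\Sigma|H|\,d\mu$ from below in two ways.
The first bound is the first variation formula applied to the transport map, as in the works of Castillon \cite{Castillon}, Chang and Wang \cite{CW}, and Brendle and Eichmair \cite{BE}.
The second comes from an estimate for the orthogonal projections of $\Sigma$ onto hyperplanes. This estimate is a higher dimensional counterpart of the mean width estimates of Topping \cite{Topping} and Miura \cite{Miura} in $\R^3$.
The first bound is large where the transport map expands, and the second is large where it contracts.
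Their average with weights $\frac{n-2}{n-1}$ and $\frac1{n-1}$ can therefore be estimated pointwise, without any Jacobian equation.
There is a loss only where the transport map is not normal to $\Sigma$, and the truncation in \eqref{eq-main} pays for this loss.
In the last section we deduce a sharp bound for $\int_\Sigma|H|^p\,d\mu$ which needs no truncation and no curvature assumption.

\section{Proof of the Theorems}

Throughout, $m=n-1$, $\mS=\mS^{m}\subset\R^n$, and $\beta$ is the volume of the unit ball in $\R^m$.
We denote the immersion by $X:\Sigma\to\R^n$ and a local unit normal by $\nu$.
The sign of $H$ is fixed by $\Delta_\Sigma X=-H\nu$, so $H\nu$ and $|H|$ do not depend on the choice of $\nu$.
For a function $F$ on $\R^n$ we have
\be \label{eq-Laplace}
\Delta_\Sigma (F\circ X)=\Delta F-D^2F(\nu,\nu)-H\la DF,\nu\ra .
\ee
The $k$-th elementary symmetric function of the eigenvalues of a symmetric endomorphism $R$ is written $\sigma_k(R)$.

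We will use Aleksandrov's theorem on semiconvex functions, both on Euclidean space and on $\mS$ (see \cite[Chapter 14]{Villani09}).
It says that at almost every point such a function has a second order Taylor expansion, and its gradient is differentiable relative to the set where it exists.
We call these points \emph{regular}.
On Euclidean space, the distributional Hessian is the sum of this pointwise Hessian and a nonnegative singular measure.

We also need Brenier's theorem, in the form provided by Kantorovich duality.

\begin{thm}[Brenier \cite{Brenier}; see {\cite[Chapter 2]{Villani03}}] \label{thm: Brenier}
Let $\tau$ be an absolutely continuous measure on $\R^n$ with compact support $K$ and total mass $\omega$.
There are continuous functions $u$ on $\R^n$ and $g$ on $\mS$ with
\be \label{eq-dual}
u(x)=\max_{\theta\in\mS}\,\big(\la x,\theta\ra-g(\theta)\big),\qquad
g(\theta)=\max_{x\in K}\,\big(\la x,\theta\ra-u(x)\big),
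\ee
such that $Du$ pushes $\tau$ forward to the area measure of $\mS$.
\end{thm}

For $v\in\mS$, let $\pi_v$ be the orthogonal projection onto $v^\perp$. For a compact set $E\subset v^\perp$, define
$$
\cp(E)=\inf\int_{v^\perp}|D\phi|\,dy ,
$$
where the infimum is over compactly supported Lipschitz functions $\phi$ on $v^\perp$ which equal $1$ in a neighborhood of $E$.
This quantity is monotone in $E$, and the capacity of the closed $\e$-neighborhood of $E$ decreases to $\cp(E)$ as $\e\to0$.
For compact $K\subset\R^n$, the function $v\mapsto\cp(\pi_vK)$ is bounded and upper semicontinuous.

We first estimate the projections of $\Sigma$.

\begin{prop} \label{prop: shadow}
Let $X:\Sigma\to\R^n$ be a smooth, closed, immersed hypersurface. For every $v\in\mS$,
\be \label{eq-shadow}
\cp\big(\pi_vX(\Sigma)\big)\le\frac12\int_\Sigma|H|\,|\la\nu,v\ra|\,d\mu .
\ee
Consequently,
\be \label{eq-shadow-mean}
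\frac1\beta\int_\mS\cp\big(\pi_vX(\Sigma)\big)\,dv\le\int_\Sigma|H|\,d\mu .
\ee
\end{prop}

\begin{proof}
Write $Y=\pi_vX$, $z=\la X,v\ra$ and $E=Y(\Sigma)$. After a translation, $z\ge3$ on $\Sigma$.
For $\lambda>0$ and $y\in v^\perp$, consider the sup-convolution of the height,
\be \label{eq-supconv}
f(y)=\max_{q\in\Sigma}\Big(z(q)-\frac\lambda2|Y(q)-y|^2\Big).
\ee
Then $f+\frac\lambda2|y|^2$ is convex.
Let $h_\lambda(y)$ be the largest value of $|H|$ at a maximizer in \eqref{eq-supconv}.
At regular points of $f$ put
$$
W=\sqrt{1+|Df|^2},\qquad \mathcal Mf=\frac1W\lf(\Delta f-\frac{D^2f(Df,Df)}{W^2}\ri).
$$

Let $y$ be a regular point and let $q_0$ be a maximizer. Then $Df(y)=\lambda(Y(q_0)-y)$, so
\be \label{eq-slope}
f(y)=z(q_0)-\frac{|Df(y)|^2}{2\lambda}.
\ee
By \eqref{eq-supconv}, for all $q\in\Sigma$,
$$
f\big(y+Y(q)-Y(q_0)\big)-z(q)\ \ge\ -\frac\lambda2|Y(q_0)-y|^2=f(y)-z(q_0).
$$
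Thus the left side, which has a second order expansion at $q_0$, is minimal at $q_0$.
The first order condition shows that $\nu=(v-Df(y))/W$ is a unit normal at $q_0$.
The second order condition and \eqref{eq-Laplace} give $W\mathcal Mf(y)+WH(q_0)\ge0$. Hence
\be \label{eq-subsolution}
-\mathcal Mf\le h_\lambda\quad\text{almost everywhere.}
\ee

Choose a smooth nondecreasing function $\psi$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$, and let $\phi=\psi(f)$.
Since $f\ge3$ on $E$, we have $\phi=1$ near $E$.
Also $\phi$ is Lipschitz and is supported within distance $(2\max z/\lambda)^{1/2}$ of $E$.
Let $f_\delta$ be the standard mollifications of $f$.
Then $\mathcal Mf_\delta\ge-m\lambda$, and the first and second derivatives of $f_\delta$ converge almost everywhere to the pointwise derivatives of $f$.
By Fatou's lemma and integration by parts,
$$
\int\phi\,\mathcal Mf\,dy\le\liminf_{\delta\to0}\int\phi\ \mathrm{div}\lf(\frac{Df_\delta}{\sqrt{1+|Df_\delta|^2}}\ri)dy
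=-\int|D\phi|\,\frac{|Df|}{W}\,dy .
$$
Where $D\phi\ne0$ we have $f\le2$, and so $|Df|^2\ge2\lambda$ by \eqref{eq-slope}.
Together with \eqref{eq-subsolution}, this yields
\be \label{eq-cap-lambda}
\sqrt{\frac{2\lambda}{1+2\lambda}}\ \cp(E)\le\int\phi\,h_\lambda\,dy .
\ee

For $y\in E$, let $h^+(y)$ be the largest value of $|H|$ among the points of $Y^{-1}(y)$ where $z$ is maximal. Define $h^-(y)$ in the same way using the points where $z$ is minimal.
Since $f(y)\ge\max_{Y^{-1}(y)}z$, the maximizers in \eqref{eq-supconv} can accumulate, as $\lambda\to\infty$, only at points of $Y^{-1}(y)$ where $z$ is maximal.
So $\limsup_{\lambda\to\infty} h_\lambda\le h^+$ on $E$.
The integrands in \eqref{eq-cap-lambda} are uniformly bounded and their supports shrink to $E$. Therefore $\cp(E)\le\int_Eh^+dy$.
Replacing $v$ by $-v$ and adding, we obtain
\be \label{eq-top-bottom}
2\,\cp(E)\le\int_E(h^++h^-)\,dy .
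\ee

Almost every $y\in E$ is a regular value of $Y$. As $\Sigma$ is closed, $Y$ has mod $2$ degree zero, so such a $y$ has at least two preimages.
If $z$ is not constant on $Y^{-1}(y)$, then $h^+(y)$ and $h^-(y)$ are attained at different preimages.
If $z$ is constant on $Y^{-1}(y)$, then the local graphs which represent $\Sigma$ near these preimages all have the same value at $y$.
Two smooth functions agree to second order at almost every point where they agree. So for almost every such $y$, $|H|$ is constant on $Y^{-1}(y)$.
In both cases,
$$
h^+(y)+h^-(y)\le\sum_{q\in Y^{-1}(y)}|H(q)| .
$$
The Jacobian of $Y$ is $|\la\nu,v\ra|$, so \eqref{eq-shadow} follows from \eqref{eq-top-bottom} and the area formula.
Finally, \eqref{eq-shadow-mean} follows because $\int_\mS|\la\nu,v\ra|\,dv=2\beta$.
\end{proof}

\begin{remark}
The capacity of a compact connected planar set is the perimeter of its convex hull.
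So for a connected surface in $\R^3$, \eqref{eq-shadow-mean} is the sharp mean width estimate of Topping \cite{Topping} and Miura \cite{Miura}.
\end{remark}

The next step relates the projections of a set to the second derivatives of a transport potential.

\begin{prop} \label{prop: transport}
Let $\tau$, $K$ and $u$ be as in Theorem \ref{thm: Brenier}.
For $\tau$-almost every $x$, there is a positive definite symmetric endomorphism $R(x)$ of the hyperplane $Du(x)^\perp$ such that
\be \label{eq-Hessian}
D^2u(x)\ge R(x)^{-1},
\ee
where $R(x)^{-1}$ is extended by zero in the direction $Du(x)$. Moreover,
\be \label{eq-radii}
\int\sigma_{m-1}(R)\,d\tau\le\frac1\beta\int_\mS\cp(\pi_vK)\,dv .
\ee
\end{prop}

\begin{proof}
By \eqref{eq-dual}, $u$ is convex and $g$ is semiconvex on $\mS$.
Let $Z\subset\mS$ be a Borel set of full measure consisting of regular points of $g$, and let $\nabla$ denote the covariant derivative on $\mS$.
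For $\theta\in\mS$, the set
$$
K_\theta=\{x\in K:\ u(x)+g(\theta)=\la x,\theta\ra\}
$$
is compact and nonempty.
If $\theta\in Z$ and $x\in K_\theta$, then $g-\la x,\cdot\ra$ attains its minimum over $\mS$ at $\theta$. Hence
\be \label{eq-contact}
x=\nabla g(\theta)+\la x,\theta\ra\,\theta,\qquad \nabla^2g(\theta)+\la x,\theta\ra I\ge0 .
\ee

For $\tau$-almost every $x$, the point $x$ is regular for $u$, the vector $\theta=Du(x)$ lies in $Z$, and $x\in K_\theta$. At such a point define
$$
R(x)=\nabla^2g(\theta)+\la x,\theta\ra I .
$$
Given $a\in\R^n$ and $w\in\theta^\perp$, let $\theta_s=\exp_\theta(sw)\in\mS$. Then
\begin{equation*}
\begin{split}
u(x+sa)&\ge\la x+sa,\theta_s\ra-g(\theta_s)\\
&=u(x)+s\la a,\theta\ra+s^2\la a,w\ra-\frac{s^2}2\la Rw,w\ra+o(s^2).
\end{split}
\end{equation*}
Thus $D^2u(a,a)\ge2\la a,w\ra-\la Rw,w\ra$ for all $a$ and $w$.
This forces $R$ to have trivial kernel, and maximizing over $w$ gives \eqref{eq-Hessian}.

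To prove \eqref{eq-radii}, let $\bar r(\theta)=\max_{x\in K_\theta}\la x,\theta\ra$, which is upper semicontinuous.
For $\theta\in Z$ put
$$
\bar x(\theta)=\nabla g(\theta)+\bar r(\theta)\theta,\qquad \bar R(\theta)=\nabla^2g(\theta)+\bar r(\theta)I .
$$
By \eqref{eq-contact}, $\bar x(\theta)\in K_\theta$ and $\bar R(\theta)\ge0$.
We have $0<R(x)\le\bar R(Du(x))$, and $Du$ pushes $\tau$ forward to the area measure of $\mS$. Therefore
\be \label{eq-push}
\int\sigma_{m-1}(R)\,d\tau\le\int_Z\sigma_{m-1}(\bar R)\,d\theta .
\ee

Fix $v\in\mS$. For $\theta\in Z\cap v^\perp$, let $\bar R_v(\theta)$ be the restriction of the quadratic form $\bar R(\theta)$ to $\{\theta,v\}^\perp$. Consider the map
$$
\Phi(\theta,r)=\pi_v\nabla g(\theta)+r\theta\in v^\perp,\qquad \theta\in Z\cap v^\perp,\quad r>\bar r(\theta).
$$
If $y=\Phi(\theta,r)$, then for all $\theta'\in\mS\cap v^\perp$,
$$
\la y,\theta'\ra-g(\theta')=\big[\la\bar x(\theta),\theta'\ra-g(\theta')\big]+(r-\bar r(\theta))\la\theta,\theta'\ra .
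$$
The bracket is maximal at $\theta'=\theta$, and the last term is maximal only there.
So $y$ determines $\theta$, and $\Phi$ is injective.
The map $\Phi$ is differentiable relative to its domain at every point of it. Hence it is Lipschitz on each of countably many sets covering the domain, and the area formula applies \cite[3.1.8, 3.2.5]{Federer}.
Since $\p_r\Phi=\theta$, its Jacobian is
$$
\det\big(\bar R_v(\theta)+(r-\bar r(\theta))I\big)\ \ge\ \det\bar R_v(\theta).
$$
Let $\phi$ be admissible in the definition of $\cp(\pi_vK)$.
The ray $r\mapsto\Phi(\theta,r)$ has unit speed and starts at $\pi_v\bar x(\theta)\in\pi_vK$, so $\phi$ goes from $1$ to $0$ along it. Thus
\begin{equation*}
\begin{split}
\int_{v^\perp}|D\phi|\,dy
&\ge\int_{Z\cap v^\perp}\det\bar R_v(\theta)\int_{\bar r(\theta)}^\infty|D\phi|(\Phi(\theta,r))\,dr\,d\theta\\
&\ge\int_{Z\cap v^\perp}\det\bar R_v(\theta)\,d\theta .
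\end{split}
\end{equation*}
Here we may take $\phi$ smooth, since mollification does not increase $\int|D\phi|$. It follows that
\be \label{eq-one-direction}
\int_{Z\cap v^\perp}\det\bar R_v(\theta)\,d\theta\le\cp(\pi_vK).
\ee

Now integrate over $v$, as in the proof of Kubota's formula.
For fixed $\theta$, the function $v\mapsto\det\bar R_v(\theta)$ on $\mS\cap\theta^\perp$ is the quadratic form of the cofactor matrix of $\bar R(\theta)$. The trace of this matrix is $\sigma_{m-1}(\bar R(\theta))$.
Since $|\mS^{m-1}|=m\beta$, exchanging the order of integration over orthonormal pairs $(v,\theta)$ gives
$$
\int_\mS\int_{Z\cap v^\perp}\det\bar R_v(\theta)\,d\theta\,dv=\beta\int_Z\sigma_{m-1}(\bar R)\,d\theta .
$$
Together with \eqref{eq-push} and \eqref{eq-one-direction}, this proves \eqref{eq-radii}.
\end{proof}

The estimates \eqref{eq-Hessian} and \eqref{eq-radii} will be combined through an algebraic inequality. Set
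$$
L=m-(m-1)^{\frac{m-1}m}.
$$

\begin{prop} \label{prop: algebra}
Let $\theta,\nu\in\mS$ and $t=|\la\theta,\nu\ra|$. Let $R$ be a positive definite symmetric endomorphism of $\theta^\perp$, and extend $R^{-1}$ by zero in the direction $\theta$. Then
\be \label{eq-algebra}
\frac{m-1}m\Big(\tr R^{-1}-\la R^{-1}\nu,\nu\ra\Big)+\frac1m\,\sigma_{m-1}(R)\ \ge\ m-L(1-t).
\ee
\end{prop}

\begin{proof}
For positive numbers $s_1,\dots,s_m$ with product $P$, two applications of the arithmetic-geometric mean inequality give
\be \label{eq-AMGM}
\frac{m-1}m\sum_{i=1}^m\frac1{s_i}+\frac1m\,\sigma_{m-1}(s_1,\dots,s_m)
=\frac{m-1+P}m\sum_{i=1}^m\frac1{s_i}\ge P^{\frac1m}\cdot mP^{-\frac1m}=m .
\ee

Let $r_1\le\dots\le r_m$ be the eigenvalues of $R$. Put $\sigma=\sigma_{m-2}(r_2,\dots,r_m)$ and
$$
a=\frac{m-1}m\sum_{i=2}^m\frac1{r_i}+\frac{r_2\cdots r_m}m,\qquad
b=\min_{s>0}\lf(\frac{m-1}{ms}+\frac{s\sigma}m\ri)=\frac{2\sqrt{(m-1)\sigma}}m .
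$$
The component of $\nu$ in $\theta^\perp$ has squared length $1-t^2$, so $\la R^{-1}\nu,\nu\ra\le(1-t^2)/r_1$.
Also $\sigma_{m-1}(R)=r_2\cdots r_m+r_1\sigma$.
Hence the left side of \eqref{eq-algebra} is at least
$$
a+\frac{(m-1)t^2}{mr_1}+\frac{r_1\sigma}m\ \ge\ a+tb=(1-t)\,a+t\,(a+b).
$$
Applying \eqref{eq-AMGM} to $(s,r_2,\dots,r_m)$, where $s$ is the minimizer in the definition of $b$, gives $a+b\ge m$.
The number $a$ is a sum of $m$ positive terms with product $(m-1)^{m-1}/m^m$. So $a\ge(m-1)^{\frac{m-1}m}=m-L$.
These two bounds prove \eqref{eq-algebra}.
\end{proof}

We are now ready to prove the theorems.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By scaling, assume $\rho=1$. Then $|\Sigma|=\omega$ and the right side of \eqref{eq-main} is $m\omega$.

Let $\eta$ be a smooth probability density supported in the ball $B_\e\subset\R^n$ of radius $\e$.
Give $\Sigma\times B_\e$ the measure $d\gamma=\eta(\zeta)\,d\mu(q)\,d\zeta$, and let $\tau$ be its image under
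$$
(q,\zeta)\mapsto x=X(q)+\zeta .
$$
Then $\tau$ is absolutely continuous and has mass $\omega$. Its support $K$ lies in the closed $\e$-neighborhood of $X(\Sigma)$.
Let $u$ and $R$ be given by Theorem \ref{thm: Brenier} and Proposition \ref{prop: transport}.
In the integrals against $\gamma$ below, $Du$ and $R$ are evaluated at $x$, while $\nu$ and $H$ are evaluated at $q$. We write
$$
t=|\la Du,\nu\ra|\in[0,1].
$$

The function $F(y)=\int u(y+\zeta)\eta(\zeta)\,d\zeta$ is smooth.
Because the singular part of the Hessian of $u$ is nonnegative,
$$
D^2F(y)\ge\int D^2u(y+\zeta)\,\eta(\zeta)\,d\zeta .
$$
The quantity $\Delta F-D^2F(\nu,\nu)$ is the trace of $D^2F$ over the tangent space of $\Sigma$.
So integrating \eqref{eq-Laplace} over $\Sigma$ and using \eqref{eq-Hessian} gives
\be \label{eq-first}
\int\Big(\tr R^{-1}-\la R^{-1}\nu,\nu\ra\Big)d\gamma
\le\int_\Sigma H\la DF,\nu\ra\,d\mu\le\int t\,|H|\,d\gamma .
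\ee
On the other hand, \eqref{eq-radii}, \eqref{eq-shadow-mean} and dominated convergence give
\be \label{eq-second}
\int\sigma_{m-1}(R)\,d\gamma\le\frac1\beta\int_\mS\cp(\pi_vK)\,dv\le\int|H|\,d\gamma+o(1)
\ee
as $\e\to0$.
Multiply \eqref{eq-first} by $\frac{m-1}m$ and \eqref{eq-second} by $\frac1m$, and add. By Proposition \ref{prop: algebra},
\begin{equation*}
\begin{split}
m\omega&\le\int\lf[\frac{m-1}m\,t\,|H|+\frac{|H|}m+L(1-t)\ri]d\gamma+o(1)\\
&=\int\lf[t\,|H|+(1-t)\lf(L+\frac{|H|}m\ri)\ri]d\gamma+o(1).
\end{split}
\end{equation*}
Let $c=\frac m{m-1}L$. Then $L+\frac{|H|}m=\frac{m-1}m\,c+\frac1m|H|$, so the last integrand is at most $\max\{|H|,c\}$.
Letting $\e\to0$, we conclude that
\be \label{eq-refined}
\int_\Sigma\max\{|H|,c\}\,d\mu\ge m\omega .
\ee
Using $1-e^{-s}\le s$, and $s<\log(1+2s)$ for $0<s\le1$, we find
\begin{equation*}
\begin{split}
c&=1+\frac1{m-1}+m\Big(1-(m-1)^{-\frac1m}\Big)\\
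&\le1+\frac1{m-1}+\log(m-1)<1+\log(m+1)=1+\log n .
\end{split}
\end{equation*}
Thus \eqref{eq-refined} implies \eqref{eq-main}.

Since $1+\log n<m$ for $n\ge4$, round spheres give equality in \eqref{eq-main}.
Conversely, suppose equality holds, again with $\rho=1$.
As $c<1+\log n$, comparison with \eqref{eq-refined} shows that $|H|\ge1+\log n$ everywhere.
So we can choose $\nu$ globally with $H>0$, and $\int_\Sigma H\,d\mu=m\omega$.
Every immersion sufficiently $C^2$-close to $X$ still has $H>c$ after it is rescaled to have area $\omega$. By \eqref{eq-refined}, it satisfies \eqref{eq-Minkowski}.
Hence $X$ is a local minimizer of
$$
\int_\Sigma H\,d\mu-m\,\omega^{\frac1m}|\Sigma|^{\frac{m-1}m}.
$$
Under a normal variation with speed $\varphi$, the derivatives of $\int_\Sigma H\,d\mu$ and $|\Sigma|$ are $\int_\Sigma(H^2-|\II|^2)\varphi\,d\mu$ and $\int_\Sigma H\varphi\,d\mu$, where $\II$ is the second fundamental form. Therefore
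\be \label{eq-EL}
(m-1)H=H^2-|\II|^2\le\frac{m-1}mH^2 ,
\ee
which gives $H\ge m$.
The average of $H$ is $m$, so $H\equiv m$ and equality holds in \eqref{eq-EL}.
Thus $\Sigma$ is totally umbilic and each of its components is a unit sphere.
There is only one component because $|\Sigma|=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pinched}]
Scale so that $|\Sigma|=\omega$, and let $\bar H>0$ be the average of $H$.
Inequality \eqref{eq-Minkowski} reads $\bar H\ge m$, and round spheres give equality.
It is therefore enough to show that $\bar H\le m$ forces $\Sigma$ to be a round sphere.

If $\bar H\le m$, then $H\le mH/\bar H$. By \eqref{eq-pinching}, we also have $1+\log n\le mH/\bar H$. Hence
$$
\int_\Sigma\max\{H,\,1+\log n\}\,d\mu\le\frac m{\bar H}\int_\Sigma H\,d\mu=m\omega .
$$
So equality holds in Theorem \ref{thm: main}, and $\Sigma$ is a round sphere.
\end{proof}

\section{The case of higher powers of the mean curvature}

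Suppose now that no lower bound for $H$ is available.
By the Willmore--Chen inequality \cite{Chen} and H\"older's inequality, round spheres minimize $\int_\Sigma|H|^p\,d\mu$ among closed hypersurfaces of a given area when $p\ge n-1$.
The statement becomes stronger as $p$ decreases, and the case $p=1$ would contain \eqref{eq-Minkowski} for all mean convex hypersurfaces.
For $1<p<n$, Agostiniani, Fogagnolo and Mazzieri \cite{AFM} obtained sharp lower bounds in terms of the $p$-capacity of the enclosed region, rather than the area.
Theorem \ref{thm: main} gives the bound in terms of the area for all
$$
p\ \ge\ p_n:=\frac{n-1}{n-2-\log n}=1+O\lf(\frac{\log n}n\ri).
$$
In particular, each fixed $p>1$ is covered in all but finitely many dimensions.

\begin{thm} \label{thm: Lp}
Let $n\ge4$ and $p\ge p_n$. Every smooth, closed hypersurface $\Sigma$ immersed in $\R^n$ satisfies
\be \label{eq-Lp}
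\int_\Sigma\lf|\frac H{n-1}\ri|^pd\mu\ \ge\ \omega^{\frac p{n-1}}\,|\Sigma|^{1-\frac p{n-1}},
\ee
with equality exactly when $\Sigma$ is a round sphere.
\end{thm}

\begin{proof}
Scale so that $|\Sigma|=\omega$, and let $h=|H|/m$.
The condition $p\ge p_n$ is equivalent to $\frac{1+\log n}m\le\frac{p-1}p$.
Combining this with Young's inequality gives
$$
\max\lf\{h,\ \frac{1+\log n}m\ri\}\le\frac{h^p}p+\frac{p-1}p .
$$
By Theorem \ref{thm: main}, the integral of the left side is at least $\omega$.
Hence $\int_\Sigma h^p\,d\mu\ge\omega$, which is \eqref{eq-Lp}.
Equality in \eqref{eq-Lp} implies equality in \eqref{eq-main}, so $\Sigma$ is a round sphere. The converse is immediate.
\end{proof}

\end{document}
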